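\documentclass[12pt]{amsart}
\usepackage{amssymb}
\begin{document}

\def\tit#1{\par\medskip\noindent{\bf #1}\par\smallskip\noindent}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\e{\varepsilon}
\def\s{\sigma}
\def\f{\varphi}
\def\la{\lambda}
\def\Om{\Omega}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cC{\mathcal C}
\def\cD{\mathcal D}
\def\cF{\mathcal F}
\def\cV{\mathcal V}
\def\dist{\operatorname{dist}}
\def\diam{\operatorname{diam}}
\def\supp{\operatorname{supp}}
\def\capa{\operatorname{cap}}

\title[Weak type estimates for chains of truncations]
{Weak type estimates for chains of truncations of
Calder\'on-Zygmund operators in nonhomogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nazarov, Treil and Volberg proved that a Calder\'on-Zygmund operator
bounded in $L^2$ of a nondoubling measure is of weak type, together with
its maximal truncation. We show that the same hypothesis controls any
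number of truncations at once. Outside a set of measure $A\|\nu\|/t$, for
every $N$ and every $N$ nested convex shells of bounded eccentricity, the
singular integrals of $\nu$ over the shells exceed $t$ times those of the
underlying measure by at most $t\sqrt N$ in total. No cancellation,
testing or thin annulus condition is assumed. The corresponding $L^p$
estimates hold for $1<p<\infty$. The order $\sqrt N$ is optimal, and the
result fails in general metric spaces.
\end{abstract}

\maketitle

Let $\mu$ be a Radon measure on $\R^d$ such that
$$
\mu(B(x,r))\le\la(x,r)\qquad\text{for all }x\in\R^d,\ r>0.
$$
Here $B(x,r)$ is the open ball, and $\la$ is a positive Borel function,
nondecreasing in $r$, which for some $n>0$ satisfies
$$
\la(x,2r)\le2^n\la(x,r),\qquad
\la(x,r)\le2^n\la(y,r)\ \text{ if }|x-y|\le r.
$$
This is the upper doubling condition of [H]. The main example is
$\la(x,r)=r^n$.

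Fix $0<\e\le1$, and let the kernel $K$ satisfy
$$
|K(x,y)|\le\frac1{\la(x,|x-y|)}
$$
and, for $|x-x'|\le\frac12|x-y|$,
$$
|K(x,y)-K(x',y)|,\ |K(y,x)-K(y,x')|\le
\frac{|x-x'|^\e}{|x-y|^\e\,\la(x,|x-y|)}.
$$
An operator $T$ {\it has kernel} $K$ if
$Tf(x)=\int K(x,y)f(y)\,d\mu(y)$ for every bounded compactly supported
$f$ and $\mu$-almost every $x\notin\supp f$. For a set $R$ at positive
distance from $x$ we put
$$
T_R\nu(x):=\int_RK(x,y)\,d\nu(y).
$$
A function $f$ is identified with the measure $f\mu$.

Fix $\kappa>1$. An open convex set $\Om\ni x$ is {\it round about} $x$ if
$$
\sup_{y\in\Om}|y-x|<\kappa\dist(x,\Om^c).
$$
A {\it chain about} $x$ is a finite sequence of shells
$R_i=\Om_i'\setminus\Om_i$, where the sets
$$
\Om_1\subset\Om_1'\subset\Om_2\subset\Om_2'\subset\dots\subset
\Om_N\subset\Om_N'
$$
are round about $x$. For instance, disjoint annuli
$\{y:a_i\le|x-y|<b_i\}$, listed from the inside out, form a chain.

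\tit{Theorem 1.}
Suppose that some operator $T$ with kernel $K$ is bounded in $L^2(\mu)$.
Let $\nu$ be a finite complex measure on $\R^d$ and let $t>0$. Then there
is a set $E$ with
$$
\mu(E)\le\frac{A\|\nu\|}t
$$
such that for all $x\notin E$, all $N\ge1$ and all chains
$R_1,\dots,R_N$ about $x$,
\begin{equation}\label{main}
\sum_{i=1}^N|T_{R_i}\nu(x)|\le
t\Bigl(\sqrt N+\sum_{i=1}^N\min\{1,|T_{R_i}\mu(x)|\}\Bigr).
\end{equation}
\medskip

For a single annulus, \eqref{main} gives $T^\sharp\nu\le2t$ off $E$,
where $T^\sharp\nu(x)=\sup_r|T_{B(x,r)^c}\nu(x)|$. This is the weak type
theorem of Nazarov, Treil and Volberg [NTV] in its stronger, maximal form.
Applied to subchains, \eqref{main} says more: for every $\delta>0$, fewer
than $\delta^{-2}$ shells of a chain can violate the inequality
$$
|T_R\nu(x)|\le t\,(|T_R\mu(x)|+\delta).
$$
So, apart from a controlled number of shells, the truncated integrals of
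an arbitrary measure can oscillate only where those of $\mu$ do. Both
terms on the right of \eqref{main} are needed, as Theorem 4 shows.

A second proof of the weak type of $T$ was given by Tolsa [T1]. The
estimates of [NTV] were extended to upper doubling measures in [HLYY] and
[BD], and the estimate for $T^\sharp$ was obtained in that setting for
H\"ormander kernels in [LMY]. These results treat one truncation at a
time, and for $N$ annuli they give the bound $tN$. Bounds of order
$\sqrt N$ belong to the theory of jump and variation inequalities, which
began with martingales [L], [PX]. For singular integrals see [CJRW],
[JSW], [CH], [Z], and especially the work of Mas and Tolsa [MT1], [MT2] on
uniformly rectifiable measures. Those papers concern doubling measures.
They also need hypotheses beyond $L^2$ boundedness, which by itself does
not even imply the existence of principal values (see [JM]).

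Several ideas below are borrowed. Truncations are compared with a
martingale as in [JSW], [MV] and [MT1]. The martingale is built from the
doubling cells of David and Mattila [DM], as in [CP]. We pass from bounded
functions to measures by the decomposition of [T1]. The main additional
ingredient is the Cone Lemma, which replaces the usual estimates for the
measure of thin annuli. It is related in spirit to the estimates of [ChM]
for measures separated by a Lipschitz graph.

The letters $A$, $C$, $c$ stand for positive constants that may change
from line to line. They, and the constants implicit in $\lesssim$ and
$\approx$, depend only on $d$, $n$, $\e$, $\kappa$,
$\|T\|_{L^2(\mu)\to L^2(\mu)}$ and the Lebesgue exponents involved. The
norm of $L^p(\mu)$ is written $\|\cdot\|_p$.

\tit{Proof.}
Define
$$
U\nu(x):=\sup\frac{\sum_{i=1}^N|T_{R_i}\nu(x)|}
{\sqrt N+\sum_{i=1}^N\min\{1,|T_{R_i}\mu(x)|\}},
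$$
where the supremum is over all $N$ and all chains about $x$. We must show
that $\mu\{U\nu>t\}\le A\|\nu\|/t$. The operator $U$ is sublinear, and
$U\nu(x)\le\int_{y\ne x}|K(x,y)|\,d|\nu|(y)$. The function $U\nu$ is
Borel. Indeed, approximating each $\Om$ by the interior of the convex hull
of $\Om\cap2^{-m}\Z^d$ reduces the supremum to a countable one.

Put
$$
r_k=2^{-k},\qquad\la_k(x)=\la(x,r_k),\qquad\Lambda=5\kappa,\qquad
L=8\Lambda.
$$
A set $\Om$ round about $x$ has {\it generation} $k\in\Z$ if
$2r_k<\dist(x,\Om^c)\le4r_k$. Let $\cC_k(x)$ be the class of open convex
sets $\Om$ with
$$
B(x,r_k)\subset\Om\subset B(x,\Lambda r_k).
$$
A set of generation $k$ round about $x$ belongs to $\cC_k(x')$ whenever
$|x'-x|\le r_k$. For a class of sets $\cC$ and a measure $\eta$, define
the seminorm
$$
[\eta]_{\cC}:=\sup\Bigl(\sum_{i=1}^m
|\eta(\Om_i\setminus\Om_{i-1})|^2\Bigr)^{1/2},
$$
where $\Om_0=\emptyset$ and $\Om_1\subset\dots\subset\Om_m$ range over
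$\cC$.

Suppose that, for each $k$, we have a measure $\eta_k$ and a class $\cC^k$
containing all sets of generation $k$ round about $x$. Put
$\Psi(\Om)=\eta_k(\Om)$ when $\Om$ has generation $k$. Then for every
chain about $x$
\begin{equation}\label{glue}
\frac1{\sqrt N}\sum_{i=1}^N|\Psi(\Om_i')-\Psi(\Om_i)|\le
\Bigl(5\sum_k[\eta_k]_{\cC^k}^2\Bigr)^{1/2}.
\end{equation}
To see this, apply the Cauchy-Schwarz inequality. The shells with both
sets of generation $k$ contribute at most $[\eta_k]^2_{\cC^k}$ to the sum
of squares. Generation $k$ occurs in at most two other shells, and for
these we use $|\Psi(\Om)|\le[\eta_k]_{\cC^k}$.

The boundary of a convex set may carry a large part of $\mu$. So a sum of
small pieces of mean zero need not have a small integral over the set. The
following lemma shows that these integrals are nevertheless square
summable over the generations.

Consider a countable family of complex measures $b_P$ such that
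$b_P(\R^d)=0$ and $b_P$ is carried by the closed ball $B_P$ with center
$z_P$ and radius $\ell_P>0$. We call numbers $\gamma_P\ge0$ {\it Carleson
weights} if
$$
\sum_{P:\ |z_P-z|\le\rho,\ \ell_P\le\rho}\gamma_P\le\la(z,\rho)
\qquad\text{for all }z\in\R^d,\ \rho>0.
$$
For a set of indices $\cA$, let $\capa(\cA)$ be the supremum of
$\sum_{P\in\cA}\gamma_P$ over all Carleson weights.

\tit{Cone Lemma:}
Suppose that numbers $\beta_P\ge0$ satisfy
\begin{equation}\label{hyp}
\Bigl\|\sum_{P\in\cA}a_Pb_P\Bigr\|^2\le\capa(\cA)\sum_{P\in\cA}\beta_P
\end{equation}
for all finite $\cA$ and all $|a_P|\le1$, the norm being the total
variation. Put
$$
v_k(x):=\frac1{\la_k(x)}\sup_\eta\,[\eta]_{\cC_k(x)},
$$
where $\eta$ runs over the finite sums $\sum a_Pb_P$ with $|a_P|\le1$ and
$\ell_P\le r_k/(2L)$. Then there is a Borel function $G$ such that
$$
\sum_{k\in\Z}v_k^2\le G\qquad\text{and}\qquad
\int G\,d\mu\lesssim\sum_P\beta_P.
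$$

\tit{Proof of Cone Lemma:}
Fix $x$ and $k$, and write $\rho_P=|x-z_P|$. If $b_P(\Om)\ne0$, then $B_P$
meets $\partial\Om$. Hence only the indices with
\begin{equation}\label{rel}
L\ell_P\le r_k/2\le\rho_P\le2\Lambda r_k
\end{equation}
contribute to $v_k(x)$. Split $\R^d\setminus\{0\}$, independently of $x$
and $k$, into at most $C$ Borel cones, so that two unit vectors of the
same cone differ by at most $1/L$. By the triangle inequality we may treat
each cone $\Gamma$ separately. Call $P$ {\it relevant} if \eqref{rel}
holds and $x-z_P\in\Gamma$. Define
\begin{gather*}
\Gamma_P(\rho):=\{y:\ y-z_P\in\Gamma,\ L\ell_P\le|y-z_P|\le\rho\},\\
H_P(\rho):=\int_{\Gamma_P(\rho)}\frac{d\mu(y)}{\la(z_P,|y-z_P|)}.
\end{gather*}

Take $\Om\in\cC_k(x)$ and put $\delta(y)=\dist(y,\partial\Om)$. Let $\cB$
be the set of relevant $P$ for which $B_P$ meets $\partial\Om$. We claim
that
\begin{equation}\label{cone}
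\tfrac12\delta(y)\le|y-z_P|\le L\delta(y)\qquad
\text{for }P\in\cB,\ y\in\Gamma_P(\rho_P).
\end{equation}
Choose $\zeta\in B_P\cap\partial\Om$, and let $\rho=|y-z_P|$ and
$\theta=\rho/\rho_P\in(0,1]$. First, $\delta(y)\le\rho+\ell_P\le2\rho$.
Next, by convexity $\Om$ contains the open ball with center
$\zeta+\theta(x-\zeta)$ and radius $\theta r_k\ge\rho/(2\Lambda)$. The
distance from $y$ to this center is at most
$$
|y-z_P-\theta(x-z_P)|+\ell_P\le\frac{2\rho}L=\frac\rho{4\Lambda}.
$$
Thus $\delta(y)\ge\rho/(4\Lambda)$, and \eqref{cone} follows.

By \eqref{cone}, a point $y$ meets the cones coming from $\partial\Om$ at
only one scale. We deduce that $H_P(\rho_P)$ is rarely large on $\cB$. Put
$h_P(\rho)=H_P(\min\{\rho,\rho_P\})$. For any Carleson weights, any $z$
and $\rho$, and $m=0,1,2,\dots$, we have
\begin{equation}\label{mom}
\sum_{P\in\cB:\ |z_P-z|\le\rho,\ \ell_P\le\rho}\gamma_Ph_P(\rho)^m
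\le C_m\la(z,\rho).
\end{equation}
For $m=0$ this is the definition. For $m\ge1$, write $h_P(\rho)^m$ as an
$m$-fold integral and single out a variable farthest from $z_P$. This
gives
$$
h_P(\rho)^m\le m\int_{\Gamma_P(\min\{\rho,\rho_P\})}
\frac{h_P(|y-z_P|)^{m-1}}{\la(z_P,|y-z_P|)}\,d\mu(y).
$$
In this integral $|y-z|\le2\rho$. Also, by \eqref{cone},
$\ell_P\le|y-z_P|\le L\delta(y)$ and
$\la(z_P,|y-z_P|)\approx\la(y,L\delta(y))$. So the left side of
\eqref{mom} is at most a constant times
$$
\int_{|y-z|\le2\rho,\ \delta(y)>0}\frac1{\la(y,L\delta(y))}
\sum_{\substack{P\in\cB:\ |z_P-y|\le L\delta(y),\\ \ell_P\le L\delta(y)}}
\gamma_Ph_P(L\delta(y))^{m-1}\,d\mu(y).
$$
By induction the integrand is at most $C_{m-1}$, which proves \eqref{mom}.

For $s=0,1,\dots$ let $\cA_s$ be the set of relevant $P$ with
$2^s\le1+H_P(\rho_P)<2^{s+1}$. This set does not depend on $\Om$. Put
$\beta(s)=\sum_{P\in\cA_s}\beta_P$. By \eqref{rel} we have
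$\capa(\cA_s)\lesssim\la_k(x)$. By \eqref{mom} with $z=x$,
$\rho=2\Lambda r_k$ and $m=0,4$ we have
$\capa(\cA_s\cap\cB)\lesssim2^{-4s}\la_k(x)$. If $\eta_s$ is the part of
$\eta$ corresponding to $\cA_s$, then \eqref{hyp} yields
$$
\|\eta_s\|^2\lesssim\la_k(x)\beta(s),\qquad
\sup_{\Om\in\cC_k(x)}|\eta_s(\Om)|^2\lesssim2^{-4s}\la_k(x)\beta(s).
$$
Consequently
$$
[\eta_s]_{\cC_k(x)}^2\le2\|\eta_s\|\sup_{\Om\in\cC_k(x)}|\eta_s(\Om)|
\lesssim2^{-2s}\la_k(x)\beta(s).
$$
By the triangle and Cauchy-Schwarz inequalities, the contribution of
$\Gamma$ to $v_k(x)^2$ is at most
$C\la_k(x)^{-1}\sum_s2^{-3s/2}\beta(s)$.

For a given $x$, each $P$ is relevant for at most $C$ values of $k$, and
for these $\la_k(x)\approx\la(z_P,\rho_P)$. Therefore we may take
$$
G(x)=C\sum_\Gamma\sum_P\beta_P\,
\frac{\chi_{\Gamma_P(\infty)}(x)}
{\la(z_P,|x-z_P|)\,(1+H_P(|x-z_P|))^{3/2}}.
$$
The $\mu$-integral of each fraction equals $\int(1+H_P)^{-3/2}dH_P$. Since
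$H_P$ is nondecreasing and right continuous, this is at most
$\int_0^\infty(1+h)^{-3/2}dh=2$. The lemma is proved.

\medskip
The second ingredient is an estimate for bounded functions.

\tit{Key Lemma:}
For $2\le p<\infty$ and $f\in L^1(\mu)\cap L^\infty(\mu)$,
$$
\|Uf\|_p^p\lesssim\|f\|_\infty^{p-1}\|f\|_1.
$$
\medskip

We first deduce Theorem 1 from the two lemmas, and then prove the Key
Lemma.

Every chain is bounded, so
$U\nu\le\liminf_{\rho\to\infty}U(\nu|_{B(0,\rho)})$. Thus we may assume
that $\nu$ is real and compactly supported. We may also assume that
$t>2^{d+1}\|\nu\|/\|\mu\|$, since otherwise $E=\R^d$ will do.

We use Tolsa's decomposition, in the form given for arbitrary Radon
measures in [T2, Lemma 2.14]. There are cubes $Q_j$ of bounded overlap
such that
\begin{equation}\label{cz}
|\nu|(Q_j)>\frac{t\,\mu(2Q_j)}{2^{d+1}},\qquad
|\nu|(aQ_j)\le\frac{t\,\mu(2aQ_j)}{2^{d+1}}\quad\text{for }a>2.
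\end{equation}
The restriction of $\nu$ to the complement of $\bigcup Q_j$ is $f\mu$,
with $|f|\le t$. Put $\nu_j=\chi_{Q_j}(\sum_i\chi_{Q_i})^{-1}\nu$. Let
$\widetilde Q_j$ be the first of the cubes $6Q_j,6^2Q_j,\dots$ for which
$\mu(6\widetilde Q_j)\le6^{n+d+1}\mu(\widetilde Q_j)$; it exists by the
growth condition on $\la$. The same lemma provides functions $\f_j$
supported in $\widetilde Q_j$ with
$$
\int\f_j\,d\mu=\nu_j(\R^d),\qquad\sum_j|\f_j|\lesssim t,\qquad
\|\f_j\|_\infty\mu(\widetilde Q_j)\lesssim|\nu|(Q_j).
$$
Thus $\nu=g\mu+\sum_jb_j$, where $g=f+\sum_j\f_j$ and
$b_j=\nu_j-\f_j\mu$. We have $\|g\|_\infty\lesssim t$ and
$\|g\|_1\lesssim\|\nu\|$, so the Key Lemma gives
$\mu\{Ug>t\}\lesssim\|\nu\|/t$. By \eqref{cz}, also
$\mu(\bigcup2Q_j)\lesssim\|\nu\|/t$.

Let $z_j$ be the center of $Q_j$, let $\ell_j=\diam\widetilde Q_j$, and
put $B_j^*=B(z_j,L^2\ell_j)$. We claim that
\begin{equation}\label{near}
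\int_{B_j^*\setminus2Q_j}Ub_j\,d\mu\lesssim|\nu|(Q_j).
\end{equation}
Off $2Q_j$ we have $U\nu_j(x)\lesssim|\nu|(Q_j)/\la(z_j,|x-z_j|)$. If
$\widetilde Q_j=6^mQ_j$, then
$\mu(6^iQ_j)\le6^{-(n+1)(m-i)}\mu(\widetilde Q_j)$ for $1\le i\le m$.
Summing a geometric series, we get
$$
\int_{B_j^*\setminus2Q_j}\frac{d\mu(x)}{\la(z_j,|x-z_j|)}\lesssim1.
$$
Off $2\widetilde Q_j$ we have
$U\f_j\lesssim\|\f_j\|_1/\la(z_j,\ell_j)$. Finally, by the Key Lemma,
$$
\int_{2\widetilde Q_j}U\f_j\,d\mu\le
\mu(2\widetilde Q_j)^{1/2}\|U\f_j\|_2
\lesssim\|\f_j\|_\infty\mu(\widetilde Q_j).
$$
These estimates prove \eqref{near}. Hence
$\sum_j\chi_{B_j^*}Ub_j\le t$ outside a set of measure $C\|\nu\|/t$.

It remains to consider, at each point $x$, the indices $j$ with
$x\notin B_j^*$. For these write
$$
T_Rb_j(x)=K(x,z_j)\,b_j(R)+\int_R[K(x,y)-K(x,z_j)]\,db_j(y).
$$
The second terms, summed in absolute value over $j$ and over the shells of
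any chain, give at most
$$
\sum_{j:\ x\notin B_j^*}
\frac{\ell_j^\e\,\|b_j\|}{|x-z_j|^\e\,\la(z_j,|x-z_j|)}.
$$
The $\mu$-integral of this function is at most
$C\sum_j\|b_j\|\lesssim\|\nu\|$.

For the first terms we use the Cone Lemma. The numbers $c\|b_j\|/t$ are
Carleson weights. Indeed, all cubes $Q_j$ with $|z_j-z|\le\rho$ and
$\ell_j\le\rho$ lie in the cube of side $6\rho$ concentric with any one of
them. By bounded overlap and the second inequality in \eqref{cz}, the sum
of the corresponding $\|b_j\|$ is at most $Ct\la(z,\rho)$. Therefore
\eqref{hyp} holds with $\beta_j=t\|b_j\|/c$, and
$\int G\,d\mu\lesssim t\|\nu\|$.

Put
$$
\Psi(\Om)=\sum_{j:\ x\notin B_j^*}K(x,z_j)\,b_j(\Om).
$$
If $\Om$ has generation $k$, the nonzero terms satisfy
$r_k\le|x-z_j|\le\Lambda r_k$. For all indices in the sum with this
property, $\ell_j\le\Lambda r_k/L^2\le r_k/(2L)$ and
$|K(x,z_j)|\le1/\la_k(x)$. So on generation $k$ the function $\Psi$ is
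given by a measure $\eta_k$ with $[\eta_k]_{\cC_k(x)}\le v_k(x)$. By
\eqref{glue}, the first terms contribute at most $\sqrt{5G(x)}$ to
$U\nu(x)$, and $\mu\{G>t^2\}\lesssim\|\nu\|/t$.

Altogether $\mu\{U\nu>Ct\}\lesssim\|\nu\|/t$ for every $t>0$. This proves
Theorem 1, subject to the Key Lemma.

\tit{Proof of Key Lemma.}
We may replace $\mu$ by its restriction to a large ball $B$, and $T$ by
$\chi_BT\chi_B$, and then use Fatou's lemma. After a dilation we may
therefore assume that $X=\supp\mu$ has diameter at most $1/2$. We begin
with two auxiliary statements.

\tit{Lattice Lemma:}
There are successively finer countable partitions $\cF_k$, $k\in\Z$, of
$X$ modulo null sets, with $\cF_k=\{X\}$ for $k\le0$, that have the
following properties. Every $Q\in\cF_k$ has positive measure and diameter
at most $r_k$, its boundary relative to $X$ is $\mu$-null, and
\begin{equation}\label{bd}
\int_Q\frac{\mu(B(x,r)\setminus Q)}{\la(x,r)}\,d\mu(x)\lesssim
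\Bigl(\frac r{r_k}\Bigr)^c\mu(Q)\qquad\text{for all }r>0.
\end{equation}

\tit{Proof of Lattice Lemma:}
We use [DM, Theorem 3.2], as stated in [DT, Section 2]. Let $C_0$ be large
and $A_0=C_0^{C(d)}$. There are successively finer Borel partitions
$\cD_j$, $j\ge0$, of $X$. Each $Q\in\cD_j$ has a ball $B(Q)$, centered in
$X$ and of radius between $A_0^{-j}$ and $C_0A_0^{-j}$, such that:

\smallskip
a) $X\cap B(Q)\subset Q\subset28B(Q)$.

b) For $0<\theta\le1$, the set of points of $X$ at distance less than
$\theta A_0^{-j}$ from both $Q$ and $X\setminus Q$ has measure at most
$C\theta^{1/2}\mu(100B(Q))$.

c) Either $\mu(100B(Q))\le C_0\mu(B(Q))$, in which case $Q$ is called
doubling, or $B(Q)$ has radius $A_0^{-j}$ and
$\mu(100B(Q))\le C_0^{-l}\mu(100^{l+1}B(Q))$ for all $l\ge1$ with
$100^l\le C_0$.
\smallskip

In the second case of c), the ball $100^{l+1}B(Q)$ lies in
$100B(\widehat Q)$, where $\widehat Q$ is the parent of $Q$. So, if $C_0$
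is large enough in terms of $d$ and $n$, every nondoubling $Q\in\cD_j$,
$j\ge1$, satisfies
\begin{equation}\label{decay}
\mu(100B(Q))\le A_0^{-(n+d+1)}\mu(100B(\widehat Q)).
\end{equation}
By a), a cell has at most $CA_0^{dm}$ descendants of order $m$. Together
with \eqref{decay}, this shows that almost every point lies in doubling
cells of arbitrarily high level.

For $k\ge1$ let $j_0$ be the least integer with $56C_0A_0^{-j_0}\le r_k$.
For almost every $x$, take the first doubling cell of level at least $j_0$
that contains $x$. These cells form $\cF_k$. All assertions except
\eqref{bd} follow from a) and b), and \eqref{bd} is trivial for $r>r_k$.

Let $Q\in\cF_k$ have level $j$. Put $\ell=A_0^{-j}$ and take $x\in Q$. The
ancestors of $Q$ of levels $j_0,\dots,j-1$ are not doubling. For
$\ell\le r\le r_k$ we iterate \eqref{decay}, starting from an ancestor of
size comparable to $r$, and obtain
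$$
\mu(B(x,r))\lesssim(r/r_k)^{n+1}\la(x,r_k)\lesssim(r/r_k)\la(x,r).
$$
(If $r\approx r_k$, no iteration is needed.) This gives \eqref{bd} for
such $r$. For $r<\ell$, the case $r=\ell$ bounds the left side of
\eqref{bd} by $C(\ell/r)^n(\ell/r_k)\mu(Q)$. Since $Q$ is doubling, b)
bounds it by $C(r/\ell)^{1/2}\mu(Q)$. A weighted geometric mean of these
two bounds gives \eqref{bd} with $c=1/(2n+3)$. The lemma is proved.

\medskip
Let $E_k$ be the conditional expectation with respect to $\cF_k$, and
write $h_k=E_kh$. For a sequence $(a_k)$ put
$$
W(a_k):=\sup_N\ \sup_{k_1\le k_1'\le k_2\le\dots\le k_N'}
\frac1{\sqrt N}\sum_{i=1}^N|a_{k_i'}-a_{k_i}|.
$$
For a function $h$ we abbreviate $W(h_k)$ to $Wh$.

\tit{Martingale Lemma:}
a) $\|Wh\|_p\lesssim\|h\|_p$ for $1<p<\infty$.

b) Let $a_k\ge0$, $k\ge0$, be $\cF_k$-measurable, with
$E_k\sum_{j\ge k}a_j\le C$ for all $k$. Then $a=\sum_ka_k$ satisfies
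$\int a^p\,d\mu\lesssim\int a^q\,d\mu$ for $0<q\le p<\infty$.

\tit{Proof of Martingale Lemma:}
For a) we combine the stopping times of [L] and [PX] with the discrete
It\^o formula. We may assume that $h$ is real and that the martingale is
finite. Given $\delta>0$, let $\tau_0=0$ and let $\tau_{i+1}$ be the first
$k>\tau_i$ with $|h_k-h_{\tau_i}|>\delta$. Put $h_k^\delta=h_{\tau_i}$ for
$\tau_i\le k<\tau_{i+1}$, so that $|h_k-h_k^\delta|\le\delta$. Define
$$
\mathcal S^2=\sum_{k\ge0}(h_{k+1}-h_k)^2,\qquad
Y_\delta=\sum_{k\ge0}\frac{h_k-h_k^\delta}\delta\,(h_{k+1}-h_k).
$$
Expanding the squares shows that the sum of the squared jumps of
$h^\delta$ is at most $\mathcal S^2+2\delta Y_\delta$. Each jump exceeds
$\delta$ in absolute value. Hence
$$
\sum_{i=1}^N|h_{k_i'}-h_{k_i}|\le
2N\delta+\mathcal S^2/\delta+2|Y_\delta|.
$$
Fix $t>0$, and for $2^j\le\sqrt N<2^{j+1}$ take $\delta=2^{-j}t$. We get
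$$
Wh\le4t+\mathcal S^2/t+2Y,\qquad Y:=\sum_{j\ge0}2^{-j}|Y_{2^{-j}t}|.
$$
Each $Y_\delta$ is a martingale transform with coefficients bounded by
$1$. So Burkholder's inequalities give
$\|\mathcal S\|_p+\|Y\|_p\lesssim\|h\|_p$. Since
$\{Wh>7t\}\subset\{\mathcal S>t\}\cup\{Y>t\}$, the sublinear operator $W$
is of weak type $(p,p)$ for all $1<p<\infty$. Interpolation gives a).

For b), stop when the partial sums of $a$ first exceed $s$. Chebyshev's
inequality gives $\mu\{a>s+2C\}\le\frac12\mu\{a>s\}$. Hence
$\int_{\{a>1\}}a^p\,d\mu\lesssim\mu\{a>1\}\le\int a^q\,d\mu$. On
$\{a\le1\}$ we have $a^p\le a^q$. The lemma is proved.

\medskip
We return to the Key Lemma. From now on $|f|\le1$ and $p\ge2$.

\smallskip
\leftline{1)\quad{\it Smooth truncations.}}

Fix a smooth function $\omega$ with $0\le\omega\le1$, equal to $0$ on
$[0,\frac12]$ and to $1$ on $[1,\infty)$. Let $S_k$ be the integral
operator on $L^2(\mu)$ with kernel
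$$
\phi_k(x,y)=\omega(|x-y|/r_k)K(x,y).
$$
Then $S_k=0$ for $k\le0$. We have $|\phi_k(x,y)|\lesssim1/\la_k(x)$.
Moving $x$ or $y$ by $\delta\le r_k$ changes $\phi_k(x,y)$ by at most
$C(\delta/r_k)^\e/\la_k(x)$. The kernel $K_k$ of $D_k:=S_k-S_{k-1}$ obeys
the same bounds and vanishes for $|x-y|\ge2r_k$.

Let $Q\in\cF_k$. The oscillation of $S_kf=\sum_{j\le k}D_jf$ on $Q$ is at
most $C\sum_{j\le k}2^{-\e(k-j)}\lesssim1$. Since the relative boundary of
$Q$ is null, almost everywhere on $Q$ we have
$$
Tf-S_kf=T(f\chi_Q)-S_k(f\chi_Q)+\sum_{j>k}D_j(f\chi_{Q^c}).
$$
The first two terms have $L^2(Q)$-norm at most $C\mu(Q)^{1/2}$. By
\eqref{bd}, the $j$-th term of the series has norm at most
$C2^{-c(j-k)}\mu(Q)^{1/2}$. Thus $E_k|Tf-S_kf|^2\lesssim1$. As
$|D_kf|\lesssim1$, the function $h=Tf$ satisfies
\begin{equation}\label{bmo}
|h_k-S_kf|\lesssim1,\qquad|h_0|+|h_{k+1}-h_k|\lesssim1,\qquad
E_k|h-h_k|^2\lesssim1.
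\end{equation}
Apply part b) of the Martingale Lemma to the squared martingale
differences of $h$. With Burkholder's inequality this gives
\begin{equation}\label{Tp}
\|Tf\|_p^p\lesssim\|Tf\|_2^2\lesssim\|f\|_1.
\end{equation}
The same arguments apply to the transpose $T^*$. In particular, the last
two bounds of \eqref{bmo} hold for
$$
u:=T1\qquad\text{and}\qquad w:=T^*1.
$$

\smallskip
\leftline{2)\quad{\it An identity of Cotlar type.}}

Define
$$
e_kf:=S_kf-E_kTf-f_k\,(S_k1-u_k)+E_k[(f-f_k)w].
$$
For $x\in Q\in\cF_k$ let $\eta_{x,k}$ be the measure
$\phi_k(x,\cdot)(f-f_k(x))\mu$. If $\Om$ is round about $x$ and has
generation $k$, then
$$
T_{\Om^c}f(x)=S_kf(x)-\int_\Om\phi_k(x,y)f(y)\,d\mu(y).
$$
Therefore, at the point $x$,
\begin{equation}\label{cotlar}
T_{\Om^c}f=E_kTf-E_k[(f-f_k)w]+f_k\,c_\Om+e_kf-\eta_{x,k}(\Om),
\end{equation}
where $c_\Om:=T_{\Om^c}1-u_k$. By \eqref{bmo}, $|c_\Om|\lesssim1$.

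The last two terms of \eqref{cotlar} are errors. To measure them, define
$\cF_k$-measurable functions by setting, on each $Q\in\cF_k$,
$$
\bar e_kf:=\sup_Q|e_kf|,\qquad
s_kf:=\sup_{x\in Q}\,[\eta_{x,k}]_{\cC_k(Q)},\qquad
\s_kf:=\bar e_kf+s_kf,
$$
where $\cC_k(Q)=\bigcap_{x'\in Q}\cC_k(x')$. These functions are sublinear
in $f$. They vanish if $f$ is constant or if $k\le0$. The next three steps
prove that
\begin{equation}\label{sq}
\Bigl\|\Bigl(\sum_k(\s_kf)^2\Bigr)^{1/2}\Bigr\|_p^p\lesssim\|f\|_2^2.
\end{equation}

\smallskip
\leftline{3)\quad{\it The $L^2$ estimate for $\bar e_k$.}}

Put
$$
M_jg(x):=\frac1{\la_j(x)}\int_{B(x,Lr_j)}|g|\,d\mu,\qquad
O_jg(x):=M_j(g-g(x))(x).
$$
We have $\la_j(x)\approx\la_j(y)$ for $|x-y|<Lr_j$. So these operators are
bounded in $L^1(\mu)$ and $L^2(\mu)$ uniformly in $j$. If $g$ is
$\cF_{l+1}$-measurable, then
\begin{equation}\label{osc}
\|O_jg\|_2\lesssim\min\{1,2^{-c(j-l)}\}\|g\|_2.
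\end{equation}
Indeed, $g(x)-g(y)$ vanishes when $x$ and $y$ lie in the same cell. By the
Cauchy-Schwarz inequality and symmetry,
$$
\|O_jg\|_2^2\lesssim\sum_{Q\in\cF_{l+1}}\int_Q|g(x)|^2\,
\frac{\mu(B(x,Lr_j)\setminus Q)}{\la_j(x)}\,d\mu(x),
$$
and \eqref{bd} applies because $g$ is constant on each $Q$.

Let $g$ be bounded and let $Q\in\cF_k$. Denote the mean over $Q$ by
$\langle\cdot\rangle_Q$, and put $h=g-\langle g\rangle_Q$. On $Q$ we have
$e_kg=\sum_{j\ge1}e_{kj}g$. Here, for $j\le k$,
$$
e_{kj}g=D_jh-\langle D_jh\rangle_Q+\langle hD_j^*1\rangle_Q,
$$
and for $j>k$,
\begin{equation}\label{flux}
\begin{split}
e_{kj}g&=\langle hD_j^*1\rangle_Q-\langle D_jh\rangle_Q\\
&=\frac1{\mu(Q)}\int_Q\int_{Q^c}
[K_j(y,x)h(x)-K_j(x,y)h(y)]\,d\mu(y)\,d\mu(x).
\end{split}
\end{equation}
To justify the expansion, let $T'=T-S_k$. Its contribution to
$\mu(Q)e_kg$ is
$$
\int T'(h\chi_Q)\,d\mu-\int_QT'h\,d\mu=
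\int_{Q^c}T'(h\chi_Q)\,d\mu-\int_QT'(h\chi_{Q^c})\,d\mu.
$$
The right side is given by the kernel $\sum_{j>k}K_j$, because the
relative boundary of $Q$ is null. The resulting series converges
absolutely by \eqref{bd}.

If $g$ is constant on $Q$, then $h=0$ on $Q$. The kernel bounds then give,
everywhere on $Q$,
\begin{equation}\label{const}
\s_kg\lesssim\sum_{1\le j\le k}2^{-\e(k-j)}O_jg+\sum_{j>k}E_kO_jg.
\end{equation}
This includes the bound $s_kg\lesssim O_kg$, which comes from the total
variation.

Now expand $f=f_0+\sum_{l\ge0}g_l$, where $g_l=f_{l+1}-f_l$. We claim that
\begin{equation}\label{ao}
\|\bar e_kg_l\|_2\lesssim2^{-c|k-l|}\|g_l\|_2.
\end{equation}
For $l<k$ this follows from \eqref{const} and \eqref{osc}.

Let $l\ge k$, so that $h=g_l$. The function $g_l$ has mean zero on the
cells of $\cF_l$. Hence for $j\le l$ and $|x'-x|\le r_j$,
$$
|D_jg_l(x')|\lesssim2^{-\e(l-j)}M_jg_l(x),\qquad
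|E_l(g_lD_j^*1)|\lesssim2^{-\e(l-j)}E_l|g_l|.
$$
So for $j\le l$ the supremum of $|e_{kj}g_l|$ over the cells of $\cF_k$
has $L^2$-norm at most $C2^{-\e(l-j)}\|g_l\|_2$. For $j>k$ we also have,
by \eqref{flux}, \eqref{bd} and the Cauchy-Schwarz inequality,
$$
\mu(Q)|e_{kj}g_l|^2\lesssim2^{-c(j-k)}
\int_Q\bigl(|g_l|^2+M_j(|g_l|^2)\bigr)\,d\mu\qquad\text{on }Q.
$$
Thus $\|e_{kj}g_l\|_2\lesssim2^{-c(j-k)}\|g_l\|_2$. We use the first bound
for $j\le(k+l)/2$ and the second for the remaining $j$, and obtain
\eqref{ao}.

The map $e_k$ is continuous from $L^2(\mu)$ to the bounded functions on
each cell, so $\bar e_kf\le\sum_l\bar e_kg_l$. By \eqref{ao} and Young's
inequality,
$$
\sum_k\|\bar e_kf\|_2^2\lesssim\sum_l\|g_l\|_2^2\le\|f\|_2^2.
$$

\smallskip
\leftline{4)\quad{\it The $L^2$ estimate for $s_k$.}}

We apply the Cone Lemma to the indices $P=(l,Q)$ with $l\ge0$ and
$Q\in\cF_l$. Choose $z_P\in Q$ and put
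$$
\ell_P=r_l,\qquad b_P=g_l\chi_Q\,\mu,\qquad
\beta_P=C\|g_l\chi_Q\|_2^2.
$$
To check \eqref{hyp}, let $Y$ be the union of the cells occurring in a
finite set $\cA$. By orthogonality,
$$
\Bigl\|\sum_{P\in\cA}a_Pb_P\Bigr\|^2\le
\mu(Y)\sum_{P\in\cA}\|g_l\chi_Q\|_2^2.
$$
Select indices in $\cA$ whose cells are disjoint and cover $Y$. Give them
the weights $c\mu(Q)$, and give all other indices the weight $0$. These
are Carleson weights, so $\mu(Y)\lesssim\capa(\cA)$. This proves
\eqref{hyp}, and hence $\int G\,d\mu\lesssim\|f\|_2^2$.

Let $x,x'\in Q\in\cF_k$, $k\ge1$. In the definition of $\eta_{x,k}$
substitute
$$
f-f_k(x)=\sum_{l<k}(g_l-g_l(x'))+\sum_{l\ge k}g_l.
$$
When $r_l\le r_k/(2L)$, replace $\phi_k(x,\cdot)$ on each cell of $\cF_l$
by its value at the corresponding $z_P$. This produces the measure
$\sum\phi_k(x,z_P)b_P$. The series converges in total variation, and the
$\cC_k(x')$-seminorm of its sum is at most $Cv_k(x')$. We estimate the
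error of the replacement, and all the other terms, by their total
variation on $B(x',\Lambda r_k)$. The result is
$$
s_kf(x')\lesssim\sum_{l<k}O_kg_l(x')+
\sum_{l\ge k}2^{-\e(l-k)}M_kg_l(x')+v_k(x').
$$
By \eqref{osc}, Young's inequality and the Cone Lemma,
$\sum_k\|s_kf\|_2^2\lesssim\|f\|_2^2$. With step 3, this is \eqref{sq} for
$p=2$.

\smallskip
\leftline{5)\quad{\it Higher exponents.}}

Let $Q\in\cF_m$. The case $p=2$ gives
$\sum_k\|\s_k(f\chi_Q)\|_2^2\lesssim\mu(Q)$. The function
$g=f\chi_{Q^c}$ vanishes on $Q$, so \eqref{const} holds on $Q$ for every
$k\ge m$. By \eqref{bd},
$$
\|O_jg\|_{L^2(Q)}\lesssim\min\{1,2^{-c(j-m)}\}\mu(Q)^{1/2}.
$$
Hence $\|\s_kg\|_{L^2(Q)}\lesssim2^{-c(k-m)}\mu(Q)^{1/2}$. It follows that
$E_m\sum_{k\ge m}(\s_kf)^2\lesssim1$. Part b) of the Martingale Lemma now
gives \eqref{sq} for all $p\ge2$.

\smallskip
\leftline{6)\quad{\it The main terms.}}

We start with the second term of \eqref{cotlar}. Put
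$$
y_l=E_l[g_l(w_{l+1}-w_l)],\qquad Z=\sum_{l\ge0}y_l,\qquad
Z'=\sum_{l\ge0}|y_l|.
$$
Then
$$
E_k[(f-f_k)w]=E_k\sum_{l\ge k}y_l=E_kZ-\sum_{l<k}y_l.
$$
So the value of $W$ on this sequence is at most $WZ+Z'$. By \eqref{bmo},
$E_k\sum_{l\ge k}|w_{l+1}-w_l|^2\lesssim1$. For $h\ge0$, the martingale
Carleson embedding theorem gives
\begin{align*}
\int hZ'\,d\mu&=\sum_l\int h_l|y_l|\,d\mu\\
&\le\|f\|_2\Bigl(\sum_l\int h_l^2\,E_l|w_{l+1}-w_l|^2\,d\mu\Bigr)^{1/2}
\lesssim\|f\|_2\|h\|_2.
\end{align*}
Thus $\|Z'\|_2\lesssim\|f\|_2$. Since $|f|\le1$, the Cauchy-Schwarz
inequality also gives $E_k\sum_{l\ge k}|y_l|\lesssim1$. By the Martingale
Lemma,
\begin{equation}\label{Z}
\|WZ+Z'\|_p^p\lesssim\|Z'\|_p^p\lesssim\|Z'\|_2^2\lesssim\|f\|_1.
\end{equation}

Consider next the term $f_kc_\Om$. Let $R=\Om'\setminus\Om$ be a shell,
and let $k'\le k$ be the generations of $\Om'$ and $\Om$. The difference
$$
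c_\Om-c_{\Om'}=T_R\mu-(u_k-u_{k'})
$$
is bounded by a constant. Therefore
\begin{equation}\label{prod}
|f_kc_\Om-f_{k'}c_{\Om'}|\lesssim|f_k-f_{k'}|+
|f_{k'}|\min\{1,|T_R\mu|\}+|f_{k'}|\,|u_k-u_{k'}|.
\end{equation}
For $m\ge1$ let $\tau_m$ be the first $j\ge0$ with $|f_j|>2^{-m}$. Put
$u^{(m)}=u-u_{\tau_m}$, with $u^{(m)}=0$ where $\tau_m=\infty$. Then
$$
|f_{k'}|\,|u_k-u_{k'}|\le
\sum_{m\ge1}2^{1-m}\bigl|u^{(m)}_k-u^{(m)}_{k'}\bigr|.
$$
The martingale differences of $u^{(m)}$ are dominated by those of $u$.
Arguing as for \eqref{Tp}, and using Doob's inequality, we get
$$
\|u^{(m)}\|_p^p\lesssim\|u^{(m)}\|_2^2\lesssim\mu\{\tau_m<\infty\}
\le2^m\|f\|_1.
$$
Hence
\begin{equation}\label{para}
\Bigl\|\sum_{m\ge1}2^{-m}Wu^{(m)}\Bigr\|_p\lesssim
\sum_{m\ge1}2^{-m+m/p}\|f\|_1^{1/p}\lesssim\|f\|_1^{1/p}.
\end{equation}

Finally, take any chain about $x$. Write
$T_{R_i}f=T_{\Om_i^c}f-T_{(\Om_i')^c}f$ and apply \eqref{cotlar} and
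\eqref{prod}. For the errors use \eqref{glue} and the elementary bound
$W(e_kf)\le2(\sum_k|e_kf|^2)^{1/2}$. Almost everywhere we obtain
\begin{multline*}
Uf\lesssim\sup_k|f_k|+Wf+W(Tf)+WZ+Z'\\
+\sum_{m\ge1}2^{-m}Wu^{(m)}+\Bigl(\sum_k(\s_kf)^2\Bigr)^{1/2}.
\end{multline*}
Each term has $L^p$-norm at most $C\|f\|_1^{1/p}$, by Doob's inequality,
the Martingale Lemma, \eqref{Tp}, \eqref{Z}, \eqref{para} and \eqref{sq}.
This completes the proof of the Key Lemma and of Theorem 1.

\medskip
The $L^p$ estimates of [NTV] for $T^\sharp$ also extend to the operator
$U$, which dominates $\frac12T^\sharp$.

\tit{Theorem 2.}
Under the hypothesis of Theorem 1, $\|Uf\|_p\le A\|f\|_p$ for
$1<p<\infty$.

\tit{Proof.}
The operator $U$ is of weak type $(1,1)$ by Theorem 1. By the Key Lemma it
is of restricted type $(q,q)$ for every finite $q\ge2$. The Marcinkiewicz
theorem in its restricted weak type form gives the estimate for simple
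functions. The general case follows from Fatou's lemma.

\medskip
Theorem 1 also reduces variation and jump estimates for all measures $\nu$
to information about $\mu$. Put
$$
V_q\nu(x):=\sup\Bigl(\sum_{i=1}^N|T_{R_i}\nu(x)|^q\Bigr)^{1/q},\qquad
J\nu(x):=\sup\frac1{\sqrt N}\sum_{i=1}^N|T_{R_i}\nu(x)|,
$$
where the suprema are over all $N$ and all disjoint annuli centered at
$x$. If $N_\delta$ is the largest number of such annuli with
$|T_{R_i}\nu(x)|>\delta$, then $\sup_\delta\delta\sqrt{N_\delta}\le
J\nu(x)$. In [MT2] the weak type of $V_q$ is deduced from its $L^2$
boundedness when $\mu$ is uniformly rectifiable. The next statement
shows that no lower bound or regularity of $\mu$ is needed.

\tit{Theorem 3.}
Assume the hypothesis of Theorem 1, and let $\cV$ be $J$, or $V_q$ with
$q>2$. Then, with a constant $C_\cV$ depending only on $q$,
$$
\cV\nu\le(C_\cV+\cV\mu)\,U\nu.
$$
Moreover, $\cV$ maps finite measures boundedly to $L^{1,\infty}(\mu)$ if
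and only if there is $\tau<\infty$ such that, for every compact set $F$,
$$
\mu\{x\in F:\ \cV(\mu|_F)(x)\le\tau\}\ge\tfrac12\mu(F).
$$

\tit{Proof.}
For $J$ the pointwise inequality is immediate, with $C_J=1$. For $V_q$,
arrange the numbers
$$
\bigl(|T_{R_i}\nu(x)|-U\nu(x)\,|T_{R_i}\mu(x)|\bigr)_+
$$
in decreasing order. By the definition of $U$, applied to subchains, the
$m$-th of them is at most $U\nu(x)/\sqrt m$. So we may take
$C_{V_q}=(\sum_mm^{-q/2})^{1/q}$.

The necessity of the last condition follows by taking $\nu=\mu|_F$.
Conversely, let $F$ be a compact subset of $\{\cV\nu>t(C_\cV+\tau)\}$. The
measure $\mu|_F$ and the operator $\chi_FT\chi_F$ satisfy the hypothesis
of Theorem 1. Let $U_F$ be the corresponding maximal operator. By the
pointwise inequality, $U_F\nu>t$ on at least half of $F$. Hence
$\mu(F)\le2A\|\nu\|/t$, and the theorem follows.

\medskip
We finish by showing that Theorem 1 cannot be strengthened in three
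natural ways. Kernels and measures in the examples are understood up to
absolute normalizing factors.

\tit{Theorem 4.}
Consider only chains of annuli centered at $x$.

a) In \eqref{main}, $\sqrt N$ cannot be replaced by $o(\sqrt N)$, even for
the Hilbert transform.

b) The sum on the right of \eqref{main} cannot be omitted, even if
$\sqrt N$ is replaced by any quantity that is $o(N)$.

c) The analog of Theorem 1 for Ahlfors regular metric spaces, with $A$
depending only on the regularity constant, the kernel constants and
$\|T\|$, is false.

\tit{Proof.}
a) Let $\mu$ be Lebesgue measure on $\R$ and $K(x,y)=1/(x-y)$. Then
$T_R\mu=0$ for annuli. For a large integer $b$ put
\begin{gather*}
f(y)=N^{-1/2}\chi_{[0,1]}(y)\sum_{l=1}^Ne^{2\pi ib^ly},\\
R_j=\{y:\ b^{-j-1/2}\le|x-y|<b^{-j+1/2}\},\qquad1\le j\le N.
\end{gather*}
Then $\|f\|_1\le\|f\|_2=1$. For $x\in[\frac14,\frac34]$,
$$
T_{R_j}f(x)=N^{-1/2}\sum_lm_{l-j}e^{2\pi ib^lx},\qquad
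m_s=-2i\int_{b^{s-1/2}}^{b^{s+1/2}}\frac{\sin2\pi v}v\,dv.
$$
As $b\to\infty$ we have $|m_0|\to\pi$ and
$\sum_{s\ne0}|m_s|=O(b^{-1/2})$. So for a fixed large $b$ and every $N$,
$\sum_j|T_{R_j}f(x)|\ge\sqrt N$ on an interval of length $\frac12$.

b) Let $\mu$ be Lebesgue measure on $\R$ and $K(x,y)=|x-y|^{-1+i}$. The
integrals of this convolution kernel over annuli are bounded. So its
truncations are uniformly bounded in $L^2$, and a weak limit of them has
kernel $K$. Take $f=\chi_{[-2,2]}$ and
$R_j=\{y:e^{-\pi j}\le|x-y|<e^{-\pi(j-1)}\}$. Then
$\sum_{j=1}^N|T_{R_j}f(x)|=4N$ for $|x|<1$.

c) Let $\mu$ be the uniform probability on the sequences
$x=(x_1,x_2,\dots)$ of signs $\pm1$. For $x\ne y$ let $k=k(x,y)$ be the
first index with $x_k\ne y_k$. Fix $m\ge3$ and put
$$
\varrho(x,y)=
\begin{cases}
2^{-k}+2^{-m}&\text{if }k\le m-2\text{ and }x_{k+1}y_{k+1}\ne x_my_m,\\
2^{-k}&\text{otherwise.}
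\end{cases}
$$
This is a metric. Indeed, the inequality
$\varrho(x,y)\le\varrho(x,z)+\varrho(z,y)$ is clear if both $k(x,z)$ and
$k(z,y)$ are at most $k$. Otherwise we may assume $k(z,y)>k=k(x,z)$. Then
either $k(z,y)>m$ and $\varrho(x,z)=\varrho(x,y)$, or
$\varrho(z,y)\ge2^{-m}$. Also $\mu(B(x,r))\approx r$ for $r\le1$,
uniformly in $m$.

Let $K(x,y)=2^kx_{k+1}y_{k+1}$ if $k\le m-2$, and $K(x,y)=0$ otherwise.
This kernel is symmetric, $|K|\lesssim1/\varrho$, and $K(x',y)=K(x,y)$
whenever $k(x,x')\ge k(x,y)+2$. So it is a Calder\'on-Zygmund kernel with
absolute constants. The integral operator permutes some of the Haar
functions and annihilates the others and the constants. Its norm in
$L^2(\mu)$ is therefore $1$.

For $1\le k\le m-2$ the set $R_k=\{y:\varrho(x,y)=2^{-k}\}$ is an annulus
of measure $2^{-k-1}$, on which $K(x,y)=2^kx_my_m$. Hence
$T_{R_k}\mu(x)=0$, while for $f(y)=y_m$ we have $T_{R_k}f(x)=x_m/2$. Thus
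$\|f\|_1=1$ and $Uf\ge\frac12\sqrt{m-2}$ everywhere. Since $m$ is
arbitrary, Theorem 4 is proved.

\medskip
{\bf Remark.} The case $N=1$ holds in general metric spaces [NTV]. By part
c), it is the passage to many shells that requires geometry such as that
in the Cone Lemma. The H\"older continuity of $K$ was used in the Key
Lemma to obtain geometric decay. We make no claim for kernels that satisfy
only H\"ormander's condition.

\tit{References}

[BD] T. A. Bui, X. T. Duong, Hardy spaces, regularized BMO spaces and the
boundedness of Calder\'on-Zygmund operators on non-homogeneous spaces.
arXiv:1009.1274.

[CH] Y. Chen, G. Hong, The $L^2$-boundedness of the variational
Calder\'on-Zygmund operators. arXiv:2009.04066.

[ChM] V. Chousionis, P. Mattila, Boundedness and convergence for singular
integrals of measures separated by Lipschitz graphs. Bull. London Math.
Soc., {\bf 42} (2010).

[CJRW] J. Campbell, R. Jones, K. Reinhold, M. Wierdl, Oscillation and
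variation for singular integrals in higher dimensions. Trans. Amer. Math.
Soc., {\bf 355} (2003).

[CP] J. M. Conde-Alonso, J. Parcet, Nondoubling Calder\'on-Zygmund theory:
a dyadic approach. arXiv:1604.03711.

[DM] G. David, P. Mattila, Removable sets for Lipschitz harmonic functions
in the plane. Rev. Mat. Iberoamericana, {\bf 16} (2000).

[DT] D. D\c abrowski, X. Tolsa, The measures with $L^2$-bounded Riesz
transform and the Painlev\'e problem. arXiv:2402.08615.

[H] T. Hyt\"onen, A framework for non-homogeneous analysis on metric
spaces, and the RBMO space of Tolsa. Publ. Mat., {\bf 54} (2010).

[HLYY] T. Hyt\"onen, S. Liu, Da. Yang, Do. Yang, Boundedness of
Calder\'on-Zygmund operators on non-homogeneous metric measure spaces.
arXiv:1011.2937.

[JM] B. Jaye, T. Merch\'an, On the problem of existence in principal value
of a Calder\'on-Zygmund operator on a space of non-homogeneous type.
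arXiv:1810.13299.

[JSW] R. Jones, A. Seeger, J. Wright, Strong variational and jump
inequalities in harmonic analysis. Trans. Amer. Math. Soc., {\bf 360}
(2008).

[L] D. L\'epingle, La variation d'ordre $p$ des semi-martingales.
Z. Wahrsch. Verw. Gebiete, {\bf 36} (1976).

[LMY] S. Liu, Y. Meng, D. Yang, Boundedness of maximal Calder\'on-Zygmund
operators on non-homogeneous metric measure spaces. arXiv:1308.5796.

[MT1] A. Mas, X. Tolsa, Variation for the Riesz transform and uniform
rectifiability. J. Eur. Math. Soc., {\bf 16} (2014), pp. 2267-2321.

[MT2] A. Mas, X. Tolsa, $L^p$-estimates for the variation for singular
integrals on uniformly rectifiable sets. arXiv:1504.07035.

[MV] P. Mattila, J. Verdera, Convergence of singular integrals with
general measures. J. Eur. Math. Soc., {\bf 11} (2009), pp. 257-271.

[NTV] F. Nazarov, S. Treil, A. Volberg, Weak type estimates and Cotlar
inequalities for Calder\'on-Zygmund operators on nonhomogeneous spaces.
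Internat. Math. Res. Notices, 1998, No. 9; first version,
arXiv:math/9711210.

[PX] G. Pisier, Q. Xu, The strong $p$-variation of martingales and
orthogonal series. Probab. Theory Related Fields, {\bf 77} (1988).

[T1] X. Tolsa, A proof of the weak $(1,1)$ inequality for singular
integrals with non doubling measures based on a Calder\'on-Zygmund
decomposition. Publ. Mat., {\bf 45} (2001); arXiv:math/0002221.

[T2] X. Tolsa, Analytic Capacity, the Cauchy Transform, and
Non-homogeneous Calder\'on-Zygmund Theory. Progress in Mathematics,
{\bf 307}, Birkh\"auser, 2014.

[Z] P. Zorin-Kranich, Variational truncations of singular integrals on
spaces of homogeneous type. arXiv:2009.04541.

\end{document}
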